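\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\DK}{\Delta_{\mathbb K}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Heat kernels on Berger spheres]
{Geodesic monotonicity of heat kernels on Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The heat kernel of a round sphere decreases along every minimizing geodesic
which starts at the source. Burchard and Mart\'inez recently proved that no
other metric on the two-sphere has this property. We show that this
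characterization fails in every odd dimension $N\ge3$. More precisely, we
decide the monotonicity problem for all metrics which arise from the round
metric by multiplying it by a constant $\tau$ along the fibres of a complex,
quaternionic or octonionic Hopf fibration. Up to scale, these are the
distance spheres in the symmetric spaces of rank one. Monotonicity holds for
all times if and only if $1/2\le\tau\le\tau_*$, where $\tau_*\approx9.2$ is
an explicit constant which depends neither on the dimension nor on the
fibration. In particular, a closed manifold with a geodesically decreasing
heat kernel need not be locally symmetric, and its scalar curvature may be
negative. The proof rests on commutation relations for a reduced Laplacian
in two variables and on a monotonicity property of the volume density.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the main results}\label{intro}

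On Euclidean spaces, round spheres and hyperbolic spaces, the heat kernel
$p_t(o,q)$ is a decreasing function of the distance between $o$ and $q$. This
fact underlies the comparison theory of Cheeger and Yau \cite{CY}. On a
general manifold the heat kernel is not radial, but one may still ask whether
the temperature drops when one leaves the source on a shortest path. This
question was raised by Alonso-Or\'an, Chamizo, Mart\'inez and Mas
\cite{ACMM}. We call the kernel $p_t$ of $e^{t\Delta}$ {\em geodesically
decreasing} if the function
$$
s\mapsto p_t(\gamma(0),\gamma(s))
$$
is non-increasing for every minimizing geodesic
$\gamma:[0,s_1]\to M$.\footnote{Our Laplacians are non-positive operators.}

Burchard and Mart\'inez \cite{BM1} showed that the property is very
restrictive. It fails at large times for generic metrics, and the only flat
two-dimensional tori which have it at all times are the rectangular tori and
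the honeycomb torus. This leads to the problem of classifying the closed
manifolds which have it. The strongest result for spheres is Theorem 1.3 of
\cite{BM2}: {\em if $p_t$ is geodesically decreasing on $(\Sp^2,g)$ for a
sequence of times tending to infinity, then $g$ is round.} To our knowledge,
all closed examples in the literature are symmetric spaces, and it has not
been known for any $N\ge3$ whether the round metric on $\Sp^N$ is
characterized in the same way. The argument in \cite{BM2} exploits that the
squares of an orthonormal basis of first eigenfunctions must have a constant
sum. That condition holds on every compact homogeneous space, and so it gives
no information on the non-round homogeneous spheres.

In the present paper we answer the question in the negative for all odd $N$.
In fact, we solve the classification problem for the three Hopf families of
homogeneous spheres.

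Let $\K$ be $\C$, $\mathbb H$ or $\mathbb O$, and let $k=\dim_\R\K-1$. Let
$\Sp^N$ be the unit sphere in $\K^{n+1}$, where $n\ge1$, and $n=1$ if
$\K=\mathbb O$. Thus $N\ge2k+1$. The Hopf fibration decomposes $\Sp^N$ into
great $k$-spheres. It splits the round metric into a horizontal part $g_H$
and a vertical part $g_V$, and we set
$$
g_\tau=g_H+\tau g_V,\qquad\tau>0 .
$$
For all three choices of $\K$ we refer to $(\Sp^N,g_\tau)$ as a {\em Berger
sphere}. These spaces are homogeneous, and they are locally symmetric only
for $\tau=1$. We also introduce the constant
\begin{equation}\label{tau-star}
\tau_*=\inf\left\{\frac{1}{1-\nu^2}\left(1+\nu\,\frac{\tan\nu s}{\tan s}\right)
\;:\;\frac12<\nu<1,\ \frac{\pi}{2\nu}<s<\pi\right\}.
\end{equation}
It satisfies $6\le\tau_*<10$ (Lemma \ref{bounds}).\footnote{A numerical
evaluation gives $\tau_*\approx9.2$. This value is not used in any proof.}

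\begin{thm}[\bf Classification]\label{main}
For a Berger sphere $(\Sp^N,g_\tau)$, the following conditions are
equivalent.
\begin{itemize}
\item[(i)] For every $t>0$, the heat kernel is strictly decreasing along
every non-constant minimizing geodesic which starts at the source.
\item[(ii)] The heat kernel is geodesically decreasing for a sequence of
times tending to infinity.
\item[(iii)] $1/2\le\tau\le\tau_*$.
\end{itemize}
\end{thm}

The scalar curvature of $(\Sp^3,g_\tau)$ is $8-2\tau$. Since $\tau_*\ge6$, we
obtain the following consequence.

\begin{corr}\label{non-round}
Every sphere of odd dimension $N\ge3$ carries a one-parameter family of
non-round metrics whose heat kernels are geodesically decreasing at all
times. On $\Sp^3$, some of these metrics have negative scalar curvature.
\end{corr}

Theorem \ref{main} can also be read in terms of symmetric spaces. We
normalize $\K P^{n+1}$ and $\K H^{n+1}$ so that their sectional curvatures lie
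in $[1,4]$ and $[-4,-1]$. Their distance spheres of radius $d$ are Berger
spheres, up to scale, with $\tau=\cos^2d$ and $\tau=\cosh^2d$, respectively
(see \cite{BLP}).

\begin{corr}
A distance sphere of radius $d\in(0,\pi/2)$ in $\K P^{n+1}$ has a
geodesically decreasing heat kernel at all times iff $d\le\pi/4$, i.e., iff
its second fundamental form is semi-definite. In $\K H^{n+1}$, the
corresponding condition is $\cosh^2d\le\tau_*$.
\end{corr}

The most delicate part of Theorem \ref{main} is the range $1<\tau\le\tau_*$.
It follows from the next result, which is valid beyond that range.

\begin{thm}[\bf Comparison with the first eigenfunction]\label{long}
Let $\tau>1$, let $\gamma$ be a minimizing geodesic of $g_\tau$ with
$\gamma(0)=o$, and let $x(q)=\langle q,o\rangle$. Then, for all $t>0$, the
function $p_t(o,\gamma(s))$ is non-increasing on every interval on which
$x(\gamma(s))$ is non-increasing.
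\end{thm}

Let us indicate the mechanism behind Theorem \ref{long}. For small $t$, the
direction of $dp_t$ is governed by the distance from $o$. For large $t$, it is
governed by $x$. We show that at intermediate times it stays in the cone
which is spanned by these two directions. There are two main ingredients. The
first is that the heat flow preserves subharmonicity with respect to the {\em
flat} Laplacian in the variable $z\in\K$ on which the kernel depends. The
second is that the mean curvature of a distance sphere of $g_\tau$ varies
monotonically between the horizontal and the vertical directions.

We use several ideas from earlier work. Differentiating the heat equation and
applying the parabolic maximum principle is the method of \cite{CY} and
\cite{ACMM} in the radial case. The use of the first eigenspace as an
obstruction is taken from \cite{BM1}. The reduction to two variables is
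familiar from the study of subelliptic heat kernels on Hopf fibrations
\cite{BDW}, and the relations in Lemma \ref{comm} are relatives of the
classical recurrence between the heat kernels of $\Sp^N$ and $\Sp^{N+2}$ (see
\cite{NSS}). The cut loci of the complex Berger spheres go back to Sakai
\cite{Sa}, and the spectra of all three families can be found in \cite{BLP}.
We rederive the few facts on cut loci and spectra which we need.

The paper is organized as follows. Section \ref{basics} describes the reduced
Laplacian and the geodesics. In Section \ref{MP}, we prove a minimum principle
and the first sign conditions. Section \ref{short} treats the range
$1/2\le\tau\le1$. Section \ref{density} is devoted to the volume density for
$\tau>1$. Theorems \ref{long} and \ref{main} are proved in Sections
\ref{proof-long} and \ref{proof-main}. Section \ref{open} lists further
consequences and the cases which remain open; these include the spheres of
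even dimension $N\ge4$. The appendix contains the bounds for $\tau_*$.

\section{The reduced Laplacian and the geodesics}\label{basics}

Throughout, we put
$$
\alpha=\tau^{-1}-1>-1 .
$$
By homogeneity, we may fix the source $o=(1,0,\dots,0)$. Let
$z:\Sp^N\to\K$ be the first coordinate, and let
$$
x=\operatorname{Re}z,\qquad r=|z|,\qquad\rho=r^2 .
$$
The map $(x,\rho)$ sends $\Sp^N$ onto the convex set
$$
\Pi=\{(x,\rho)\in\R^2: x^2\le\rho\le1\}.
$$
We identify functions on $\Pi$ with their pull-backs to $\Sp^N$ and to the
unit ball of $\K$. On such functions, the flat Laplacian and the Euler field
of $\K=\R^{k+1}$ act by
$$
\DK=\partial_x^2+4x\partial_x\partial_\rho+4\rho\partial_\rho^2
+2(k+1)\partial_\rho,\qquad E=x\partial_x+2\rho\partial_\rho .
$$
Let $\Omega=\rho\DK-E(E+k-1)$ be the angular Laplacian of $\K$.

\begin{lemm}\label{reduced}
The Laplacian of $g_\tau$ acts on functions of $(x,\rho)$ by
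\begin{equation}\label{L1}
L=\DK-E(E+N-1)+\alpha\Omega .
\end{equation}
Explicitly,
\begin{multline}\label{L2}
L=\big(1-x^2+\alpha(\rho-x^2)\big)\partial_x^2+4x(1-\rho)\partial_x\partial_\rho
+4\rho(1-\rho)\partial_\rho^2\\
-(N+\alpha k)x\partial_x+2\big(k+1-(N+1)\rho\big)\partial_\rho .
\end{multline}
\end{lemm}

\begin{proof}
Since the fibres are totally geodesic, we have
$\Delta_{g_\tau}=\Delta_{g_1}+\alpha\Delta_V$, where $\Delta_V$ is the round
Laplacian along the fibres \cite{BB}. The round Laplacian $\Delta_{g_1}$ acts
on functions of $z$ by $\DK-E(E+N-1)$. The restriction of $z$ to the linear
span of a fibre is either zero or a similarity onto $\K$.\footnote{For
$\K=\mathbb O$, these spans are the spaces $\{(u,bu):u\in\mathbb O\}$ with
$b\in\mathbb O$, and $0\oplus\mathbb O$.} Hence $\Delta_V$ acts by $\Omega$.
This gives \eqref{L1}, and \eqref{L2} follows by expansion.
\end{proof}

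We write $\Gamma(f_1,f_2)=g_\tau(\nabla f_1,\nabla f_2)$. By \eqref{L2}, the
determinant of $\Gamma$ in the coordinates $(x,\rho)$ is
\begin{equation}\label{det}
4(1-\rho)(\rho-x^2)(1+\alpha\rho).
\end{equation}

We turn to the geodesics. The orthogonal maps which preserve the Hopf
fibration and fix $o$ are isometries of $g_\tau$, and they preserve $x$ and
$\rho$. They act transitively on the pairs consisting of a vertical and a
horizontal unit vector at $o$. For $\K=\C$, one uses $U(n)$ and complex
conjugation, and for $\K=\mathbb H$ one uses $Sp(n)Sp(1)$. For
$\K=\mathbb O$, the group $Spin(7)$ is transitive on the horizontal
$7$-sphere, and the stabilizer $G_2$ is transitive on the vertical $6$-sphere
(see \cite{GWZ}).

The sphere $\Sp^3=\Sp^N\cap\C^2$ is totally geodesic. Indeed, it is the common
fixed set of the automorphisms of $\K$ which fix $\C$ and of the sign changes
of the last $n-1$ coordinates. On $\Sp^3$, the Hamiltonian of the geodesic
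flow is $\frac12(|\xi|^2+\alpha\langle\xi,iq\rangle^2)$. Its two summands
Poisson commute, and $\langle\xi,iq\rangle$ generates the Hopf action.
Therefore, up to the above isometries and a linear change of parameter, every
non-constant geodesic from $o$ is one of the curves
\begin{equation}\label{geo}
\gamma_c(s)=e^{i\alpha cs}\big(\cos s+ic\sin s,\ \sqrt{1-c^2}\,\sin s\big),
\qquad0\le c\le1 .
\end{equation}
The speed of $\gamma_c$ is $\sqrt{1+\alpha c^2}$. We denote its first
coordinate by $z=x+iy$, and a dot will always mean $\partial/\partial s$ for
fixed $c$. Then
\begin{align}
\rho&=1-(1-c^2)\sin^2s,\label{rho}\\
\dot z&=e^{i\alpha cs}\big(-(1+\alpha c^2)\sin s+i(1+\alpha)c\cos s\big),\label{zs}\\
\partial_cz&=e^{i\alpha cs}\big(-\alpha cs\sin s+i(\sin s+\alpha s\cos s)\big).\label{zc}
\end{align}
It follows that
\begin{equation}\label{jac}
\frac{\partial(x,y)}{\partial(s,c)}=-J\sin s,\qquad
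J=\big(1+\alpha-\alpha(1-c^2)(1-s\cot s)\big)\sin s .
\end{equation}

For $c>0$, let $\chi(s)$ be the continuous argument of $\cos s+ic\sin s$ with
$\chi(0)=0$. It is increasing and fixes $\pi/2$ and $\pi$. We have
$$
z=re^{i\theta},\qquad\theta=\alpha cs+\chi,\qquad
\dot\theta=c(\alpha+r^{-2})>0 .
$$
Let $s_0(c)$ be the first parameter at which $s=\pi$ or $\theta=\pi$. Thus
$s_0(c)=\pi$ for $\alpha\le0$, and $s_0(c)<\pi$ for $\alpha>0$. We shall also
use the abbreviations
$$
\varphi=|\alpha|cs\qquad\text{and}\qquad\sinc s=(\sin s)/s .
$$

\begin{lemm}\label{cut}
Let $0<c<1$. The geodesic $\gamma_c$ does not minimize beyond $s_0(c)$. If
$\tau>1$, it minimizes on $[0,\pi]$.
\end{lemm}

\begin{proof}
If $s_0=\pi$, we apply the isometry $(q_0,q_1)\mapsto(q_0,-q_1)$ of $\Sp^3$.
If $s_0<\pi$, we apply
$(q_0,q_1)\mapsto(\bar q_0,e^{2i\alpha cs_0}\bar q_1)$. In both cases we
obtain a second geodesic of the same length from $o$ to $\gamma_c(s_0)$. This
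proves the first claim.

Now let $\alpha<0$. By \eqref{jac}, the map $(s,c)\mapsto z$ is a local
diffeomorphism of $(0,\pi)\times(0,1)$ into the open upper half-disc. By
\eqref{rho}, each level set of $\rho$ in this rectangle is a connected arc.
Hence $\theta$ is strictly monotone on it, and the map is injective. Let
$(s_1,c_1)$ be a point of the rectangle. A minimizing geodesic from $o$ to
$\gamma_{c_1}(s_1)$ is equivalent to some $\gamma_c|_{[0,s]}$. At its endpoint
we have $x^2<\rho<1$. This forces $0<c<1$ and, by the first claim, $s<\pi$.
Injectivity gives $(s,c)=(s_1,c_1)$. Hence $\gamma_{c_1}|_{[0,s_1]}$ has
minimal length.
\end{proof}

The cut time on a closed manifold depends continuously on the initial
direction. Consequently, in order to prove that $p_t$ is geodesically
decreasing, it suffices to consider $\gamma_c$ on $(0,s_0(c))$ for $0<c<1$.

\section{A minimum principle}\label{MP}

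The operator $L$ preserves the finite-dimensional spaces of polynomials in
$(x,\rho)$ of bounded degree, where $\deg x=1$ and $\deg\rho=2$. Hence, for
each integer $m\ge2$, the problem
\begin{equation}\label{P}
\partial_tP=LP,\qquad P(0,x,\rho)=(2+x)^m
\end{equation}
has a solution which is a polynomial in $(x,\rho)$. Since $x$ attains its
maximum only at $o$, the initial data, normalized to have integral one,
converge weakly to the Dirac measure at $o$ as $m\to\infty$. For fixed $t>0$,
the normalized solutions therefore converge uniformly to $p_t(o,\cdot)$. In
particular, $p_t(o,\cdot)$ is a function of $(x,\rho)$. Moreover, {\em it is
non-increasing along every curve along which all solutions $P(t,\cdot)$ of
\eqref{P} are non-increasing}.

From now on, $P$ denotes a solution of \eqref{P}. The subscripts $x$ and
$\rho$ denote partial derivatives in the coordinates $(x,\rho)$.

We call a vector field $Z$ {\em inward} if
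$$
Z\rho\le0\ \text{ where }\rho=1,\qquad Z(\rho-x^2)\ge0\ \text{ where }\rho=x^2 .
$$
For example, $-E$ is inward.

We shall need the minimum principle in the following setting. Let
$C\subset\R^2$ be compact, and let $C'\subset C$ be relatively open. Let
$\Psi$ be a local diffeomorphism, defined near $C'$, which identifies a
neighbourhood in $C$ of each point of $C'$ with a relatively open subset of
$\Pi$. We use $\Psi$ to transfer $L$ and the notion of an inward field to
$C'$. Except in Section \ref{proof-long}, we take $C=\Pi$ and
$\Psi=\operatorname{id}$.

\begin{lemm}\label{min}
Let $w$ be continuous on $[0,T]\times C$ and smooth near $(0,T]\times C'$.
Assume that
$$
\partial_tw\ge(L+Z+h)w\quad\text{on }(0,T]\times C',
$$
where $Z$ is inward and the function $h$ is bounded above. If $w\ge0$ on
$\{0\}\times C$ and on $[0,T]\times(C\setminus C')$, then $w\ge0$ everywhere.
\end{lemm}

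\begin{proof}
Choose $h_0>\sup h$, and suppose that $e^{-h_0t}w$ has a negative minimum. It
is attained at a point of $(0,T]\times C'$, and there
$\partial_tw\le h_0w$. Near that point, $w$ lifts to a smooth function on an
open subset of $\Sp^N$ which has a local minimum in the space variable. Hence
$Lw\ge0$ at the point. The differentials of the two constraints which define
$\Pi$ are independent at the corners. Thus $Z$ lies in the tangent cone of
$\Pi$, and $Zw\ge0$. We obtain $(h_0-h)w\ge0$, which contradicts $w<0$.
\end{proof}

\begin{lemm}\label{comm}
Let $Z_1=-2(1+\alpha)x\partial_x+4(1-\rho)\partial_\rho$ and
$Z_2=Z_1-2(1+\alpha)E$. Both fields are inward, and
\begin{align}
\DK L&=\big(L-4E-2(N+1)\big)\DK,\label{c0}\\
\partial_xL&=\big(L+Z_1-N-\alpha k\big)\partial_x,\label{c1}\\
\partial_\rho L&=\big(L+Z_2-2(N+1)-2\alpha(k+1)\big)\partial_\rho+\alpha\DK.\label{c2}
\end{align}
\end{lemm}

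\begin{proof}
We have $Z_1\rho=4(1-\rho)$ and
$Z_1(\rho-x^2)=4(1-\rho)+4(1+\alpha)x^2$. Hence $Z_1$ and $Z_2$ are inward.
The relation \eqref{c0} follows from \eqref{L1}, since $\DK$ commutes with
$\Omega$ and $\DK E=(E+2)\DK$. Differentiating the coefficients in \eqref{L2}
gives \eqref{c1} and
$$
[\partial_\rho,L]=\alpha\partial_x^2-4x\partial_x\partial_\rho
+(4-8\rho)\partial_\rho^2-2(N+1)\partial_\rho .
$$
In order to obtain \eqref{c2}, we substitute
$\partial_x^2=\DK-(4x\partial_x+4\rho\partial_\rho+2(k+1))\partial_\rho$.
\end{proof}

The purpose of the last substitution is to trade $P_{xx}$ for $\DK P$, whose
sign is controlled by \eqref{c0}.

\begin{prop}\label{signs}
On $[0,\infty)\times\Pi$, we have $\DK P\ge0$ and $P_x>0$. Moreover,
$P_\rho\ge0$ if $\alpha\ge0$, and $P_\rho\le0$ if $\alpha\le0$.
\end{prop}

\begin{proof}
At $t=0$, we have $\DK P\ge0$, $P_x\ge m$ and $P_\rho=0$. We apply Lemma
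\ref{min} with $C'=C=\Pi$. By \eqref{c0}, it applies to $w=\DK P$. By
\eqref{c1}, it applies to $w=P_x-me^{-(N+\alpha k)t}$. Finally, by \eqref{c2}
and $\DK P\ge0$, it applies to $w=\pm P_\rho$ if $\pm\alpha\ge0$.
\end{proof}

\section{Short fibres}\label{short}

In this section, we assume that $1/2\le\tau\le1$, i.e., $0\le\alpha\le1$.

\begin{lemm}\label{short-ineq}
On $[0,\infty)\times\Pi$, we have $P_x-2rP_\rho\ge0$.
\end{lemm}

\begin{proof}
On $C'=\Pi\setminus\{(0,0)\}$, we use the coordinates $(x,r)$. In these
coordinates, the function in question is $w=YP$ with
$Y=\partial_x-\partial_r$, and
$$
r\DK=r\partial_x^2+2x\partial_x\partial_r+r\partial_r^2+k\partial_r,\qquad
E=x\partial_x+r\partial_r .
$$
Hence $[Y,r\DK]=-Y^2$ and $YE=(E+1)Y$. We rewrite \eqref{L1} as
$$
L=\mu\,r\DK-(1+\alpha)E^2-\big(N-1+\alpha(k-1)\big)E,\qquad
\mu=r^{-1}+\alpha r .
$$
Since $Y\mu=r^{-2}-\alpha$, we find
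$$
YL=(L+Z_3-N-\alpha k)Y+\frac{1-\alpha r^2}{r}\,\DK,\qquad
Z_3=-\mu Y-2(1+\alpha)E .
$$
The field $Z_3$ is inward: we have $Z_3\rho=-2(1+\alpha)$ where $\rho=1$, and
$Z_3(\rho-x^2)=2\mu(r+x)\ge0$ where $\rho=x^2$. By $\alpha\le1$ and
Proposition \ref{signs}, it follows that
$\partial_tw\ge(L+Z_3-N-\alpha k)w$ on $C'$. The function $w$ is continuous on
$[0,\infty)\times\Pi$. It equals $P_x>0$ at the origin and for $t=0$. Now Lemma
\ref{min} gives the assertion.
\end{proof}

\begin{prop}\label{short-prop}
For $1/2\le\tau\le1$, the heat kernel is geodesically decreasing at all
times.
\end{prop}

\begin{proof}
Let $0<c<1$ and $0<s<s_0(c)$, so that $0<\theta=\varphi+\chi<\pi$. Along
$\gamma_c$, we have
$$
\dot P=(P_x-2rP_\rho)\,\dot x+2rP_\rho\,(\dot x+\dot r).
$$
Both coefficients are non-negative by Lemma \ref{short-ineq} and Proposition
\ref{signs}. So it is enough to show that $\dot x\le0$ and
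$\dot x+\dot r\le0$.

If $s\le\pi/2$, then $\varphi\le\pi/2$. Hence $\dot r\le0$ by \eqref{rho}, and
\eqref{zs} gives
$$
\dot x=-(1+\alpha c^2)\sin s\cos\varphi-(1+\alpha)c\cos s\sin\varphi\le0 .
$$
If $s\ge\pi/2$, then $\dot r\ge0$ and $\pi/2\le\theta<\pi$. Hence
$\dot x=\dot r\cos\theta-r\dot\theta\sin\theta\le0$. Furthermore,
$$
\dot x+\dot r=\operatorname{Re}\big((1+e^{-i\theta})\dot z\big)
=2\cos(\theta/2)\operatorname{Re}\big(e^{-i\theta/2}\dot z\big).
$$
By \eqref{zs}, the number $e^{-i\theta/2}\dot z$ has an argument in
$\frac12(\varphi-\chi)+[\pi,\frac32\pi]$. Since
$0\le\varphi\le\pi/2\le\chi<\pi$, this interval is contained in
$[\frac12\pi,\frac32\pi]$. Thus $\dot x+\dot r\le0$.
\end{proof}

\section{The volume density}\label{density}

In this section and the next one, we assume that $\tau>1$. We put
$a=-\alpha=1-\tau^{-1}\in(0,1)$ and
$$
D=(1-ac^2)s^2,\qquad S=s^2,\qquad\Phi=\varphi^2=a(S-D).
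$$
By Lemma \ref{cut}, $D$ is the squared distance from $o$ to $\gamma_c(s)$ for
$s\le\pi$. When $(s,c)$ runs through $[0,\pi]\times[0,1]$, the point $(D,S)$
runs through the triangle
$$
\T=\{(D,S): D\le S\le\tau D,\ S\le\pi^2\}.
$$
On $\T$, we have $0\le\Phi\le a^2S$. Let $\T'=\T\cap\{S<\pi^2\}$. The
subscripts $D$ and $S$ denote partial derivatives in the coordinates $(D,S)$.

We shall use the functions
$$
U(S)=1-\sqrt S\cot\sqrt S=\sum_{j\ge1}\frac{2S}{j^2\pi^2-S}=\frac S3+\cdots,
\qquad R(S)=2SU'(S)
$$
on $[0,\pi^2)$. The Taylor coefficients of $U$ are non-negative. Thus $U$ is
increasing and convex, and
\begin{equation}\label{riccati}
R=U^2-U+S,\qquad R\ge2U\ge2S/3 .
\end{equation}
Here the identity is the Riccati equation of the cotangent. In what follows,
$U$, $U'$ and $R$ without an argument are evaluated at $S$, and we set
$$
V=U(\Phi),\qquad V'=U'(\Phi),\qquad K=1-a+aU-V .
$$
By convexity, $V\le a^2U$. Hence $K\ge1-a>0$. From \eqref{geo}, we obtain
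\begin{equation}\label{y}
y=c\sin s\cos\varphi-\cos s\sin\varphi=\frac{\sin s\,\sin\varphi}{as}\,K .
\end{equation}

\begin{lemm}\label{coord}
The map $\Psi:(D,S)\mapsto(x,\rho)$ is real-analytic on $\R^2$. Near each
point of $\T'$, it is a diffeomorphism which identifies $\T$ with $\Pi$. On
$\T'$, we have
\begin{equation}\label{dD}
dD=D_\rho\,(d\rho-2\omega\,dx),\qquad D_\rho=\frac{a}{K\sinc^2s}>0,\qquad
\omega=\frac{\sinc s}{a\sinc\varphi},
\end{equation}
and
\begin{equation}\label{dS}
\partial_S=x_S\,(\partial_x+2\omega\partial_\rho),\qquad x_S>0 .
\end{equation}
\end{lemm}

\begin{proof}
The formulas \eqref{geo}, \eqref{rho} and \eqref{y} give
\begin{align*}
x&=\cos s\cos\varphi+(S-D)\sinc s\sinc\varphi,\\
1-\rho&=(a\tau)^{-1}(\tau D-S)\sinc^2s,\\
\rho-x^2&=a^{-1}(S-D)K^2\sinc^2s\sinc^2\varphi .
\end{align*}
The first two lines show that $\Psi$ is analytic. The last two show that,
near $\T'$, the inequalities which define $\T$ and $\Pi$ correspond to each
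other. Next, we combine \eqref{jac} and \eqref{y} with
$|\partial(x,\rho)/\partial(x,y)|=2y$ and
$|\partial(D,S)/\partial(s,c)|=4acs^3$. This yields
$$
\left|\frac{\partial(x,\rho)}{\partial(D,S)}\right|
=\frac{K}{2a}\,\frac Js\,\sinc^2s\sinc\varphi
\ge\frac{(1-a)^2}{2a}\sinc^3s\sinc\varphi
$$
in the interior of $\T$. By continuity, the Jacobian does not vanish on
$\T'$.

Evaluation on \eqref{zs} and \eqref{zc} shows that
$$
dD=-\frac{2s}{\sin s}(\cos\varphi\,dx-\sin\varphi\,dy).
$$
We insert $y\,dy=\frac12d\rho-x\,dx$ and use \eqref{y} and
$x\sin\varphi+y\cos\varphi=c\sin s$. This gives \eqref{dD}. Finally, the fields
$\partial_S$ and $\partial_x+2\omega\partial_\rho$ have no zeros and
annihilate $D$. Hence they are proportional, and the factor $x_S$ has no zero
on the connected set $\T'$. Its value at the origin is $(1-a)/2$.
\end{proof}

The following result says that, on a distance sphere about $o$, the mean
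curvature does not increase when the initial direction becomes more vertical.

\begin{prop}\label{mean}
On $\T'$, we have $(LD)_S\le0$.
\end{prop}

\begin{proof}
By continuity, it suffices to work in the interior of $\T$. The operator $L$
is symmetric with respect to the image of the volume of $\Sp^N$, which is a
constant multiple of $(1-\rho)^{(N-k-2)/2}y^{k-1}dx\,dy$. Let $\ell=\sqrt D$.
By \eqref{rho} and \eqref{jac}, the density of this measure in the coordinates
$(\ell,c)$ is
$$
\Theta=(\sin s)^{N-k-1}J\,y^{k-1},
$$
up to a factor which depends only on $c$. The Gauss lemma gives
$\Gamma(\ell,\cdot)=\partial_\ell$. Hence $L\ell=\partial_\ell\log\Theta$, and
\begin{equation}\label{LD}
\tfrac12LD=1+(N-2k-1)(1-U)+F_1+(k-1)F_2,
\end{equation}
where
$$
F_1=s\,\partial_s\log(J\sin s),\qquad F_2=s\,\partial_s\log(y\sin s)
$$
and the derivatives are taken for fixed $c$. Since $N\ge2k+1$ and $U$ is
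increasing, it remains to prove that $\partial_SF_1\le0$ and
$\partial_SF_2\le0$.

We begin with $F_1$. Let $A=\tau D/S-1=a(1-c^2)/(1-a)\ge0$. Then
$J=(1-a)(1+AU)\sin s$, and
$$
F_1=2(1-U)+\frac{AR}{1+AU}.
$$
The operator $2S\partial_S$ maps $U$ to $R$, it maps $R$ to $(2U-1)R+2S$, and
it maps $A$ to $-2(1+A)$. Therefore
$$
(1+AU)^2\,2S\,\partial_SF_1=-4R-A\big((2U+3)R-2S\big)-A^2\big(R(U+R)-2SU\big).
$$
By \eqref{riccati}, we have $3R\ge2S$ and $R(U+R)\ge3UR\ge2SU$. Hence
$\partial_SF_1\le0$.

For $F_2$, formula \eqref{y} gives
$$
F_2=2-2U-V+\frac MK,\qquad M=aR(S)-R(\Phi).
$$
Since $\Phi_S=a$ and $R'=(2U-1)U'+1$, we have
$$
K_S=a(U'-V')\ge0,\qquad M_S=2a(UU'-VV')-K_S .
$$
Put $\eta=(1-a)(V-1)$, so that $K=a(U-V)-\eta$. Then
$2a(UU'-VV')-2U'K=2\eta U'+2VK_S$, and we obtain
\begin{equation}\label{F2}
K\,\partial_SF_2=2\eta U'-aV'K-K_S\,\frac{M-(2V-1)K}{K}.
\end{equation}
The identity in \eqref{riccati} and $aS-\Phi=aD$ show that
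\begin{equation}\label{squares}
M-(2V-1)K=a(U-V)^2+(1-a)(V-1)^2+aD .
\end{equation}
If $\eta\le0$, the three terms in \eqref{F2} are non-positive.

Now let $\eta>0$. Then $0<K\le a(U-V)$, and \eqref{squares} is at least $K^2$.
Hence \eqref{F2} yields
$$
K\,\partial_SF_2\le U'(2\eta-aK)=U'\big((2+a)\eta-a^2(U-V)\big).
$$
The condition $V>1$ means that $\Phi>\pi^2/4$. Thus
$$
R(\Phi)-4(V-1)=(V-\tfrac52)^2+\Phi-\tfrac94>0 .
$$
Using the convexity of $U$ and $a^2S\ge\Phi$, we conclude that
$$
a^2(U-V)\ge a^2(S-\Phi)V'\ge(1-a^2)\Phi V'=\frac{1-a^2}{2}R(\Phi)
\ge2(1+a)\eta .
$$
Hence $\partial_SF_2\le0$ also in this case.
\end{proof}

\section{Proof of Theorem \ref{long}}\label{proof-long}

We regard $P$, $P_x$ and $P_\rho$ as functions on $\T$ by means of $\Psi$.
Since $\varphi\le a\pi<\pi$, the function $\omega$ is continuous on $\T$. It
vanishes on the edge $S=\pi^2$.

\begin{prop}\label{long-ineq}
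On $[0,\infty)\times\T$, we have $P_x+2\omega P_\rho\ge0$.
\end{prop}

\begin{proof}
By \eqref{dS}, the function $P_x+2\omega P_\rho$ has the same sign on $\T'$ as
$w=P_S$. We derive a differential inequality for $w$. The Gauss lemma gives
$\Gamma(D,D)=4D$ and $\Gamma(D,S)=4S$. With $G=\Gamma(S,S)$, we therefore have
$$
L=4D\partial_D^2+8S\partial_D\partial_S+G\partial_S^2
+(LD)\partial_D+(LS)\partial_S .
$$
By Lemma \ref{coord}, the coefficients are smooth near $\T'$. Differentiating
\eqref{P} with respect to $S$, we find
$$
\partial_tw=\big(L+Z+(LS)_S\big)w+(LD)_S\,P_D,\qquad
Z=8\partial_D+G_S\partial_S .
$$
We eliminate $P_D$ by the chain rule $P_\rho=D_\rho P_D+S_\rho w$. This gives
\begin{equation}\label{w-eq}
\partial_tw=(L+Z+h)w+\frac{(LD)_S}{D_\rho}\,P_\rho,\qquad
h=(LS)_S-\frac{(LD)_S\,S_\rho}{D_\rho}.
\end{equation}
The source term in \eqref{w-eq} is non-negative by Proposition \ref{signs},
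Lemma \ref{coord} and Proposition \ref{mean}.

Next, we verify that $Z$ is inward. By \eqref{det}, the function $DG-4S^2$ is
non-negative on $\T'$ and vanishes on the edges $S=D$ and $S=\tau D$. For
$D>0$, its derivative $DG_S-8S$ is therefore non-negative on the first edge
and non-positive on the second. In other words,
$$
Z(S-D)=G_S-8\ge0\qquad\text{and}\qquad Z(\tau D-S)=8\tau-G_S\ge0
$$
on the respective edges. Both inequalities extend to the origin by
continuity. By the formulas for $1-\rho$ and $\rho-x^2$ in the proof of Lemma
\ref{coord}, they say that $Z$ is inward.

Finally, we fix $T>0$. On the edge $S=\pi^2$, we have
$P_x+2\omega P_\rho=P_x>0$. By compactness, there is an $S_1\in(0,\pi^2)$ so
that $P_x+2\omega P_\rho>0$ for $S\ge S_1$ and $t\le T$. We apply Lemma
\ref{min} with
$$
C=\T\cap\{S\le S_1\},\qquad C'=\T\cap\{S<S_1\}.
$$
The function $h$ is bounded on $C$. Moreover, $w>0$ for $S=S_1$, and
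$w=x_SP_x>0$ for $t=0$. Hence $w\ge0$ on $[0,T]\times C$, and the proposition
follows.
\end{proof}

We can now give the {\bf proof of Theorem \ref{long}}. By Lemma \ref{cut} and
the continuity of the cut time, it suffices to consider $\gamma_c(s)$ for
$0\le c\le1$ and $0\le s<\pi$. By \eqref{dD},
$$
dP=(P_x+2\omega P_\rho)\,dx+\frac{P_\rho}{D_\rho}\,dD .
$$
The first coefficient is non-negative by Proposition \ref{long-ineq}, and the
second is non-positive by Proposition \ref{signs}. Since $\dot D\ge0$, we have
$\dot P\le0$ wherever $\dot x\le0$. The limit $m\to\infty$ described in
Section \ref{MP} transfers this monotonicity to $p_t$. \hfill$\square$

\section{Proof of Theorem \ref{main}}\label{proof-main}

We need two more lemmas. The first one explains the constant $\tau_*$.

\begin{lemm}\label{x-mono}
Let $\tau>1$. Then $\dot x\le0$ for all $(s,c)\in(0,\pi)\times(0,1)$ iff
$\tau\le\tau_*$.
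\end{lemm}

\begin{proof}
Let $a=1-\tau^{-1}$ and $\nu=ac\in(0,a)$. By \eqref{zs},
\begin{equation}\label{xdot}
-a\dot x=(a-\nu^2)\sin s\cos\nu s-(1-a)\nu\cos s\sin\nu s .
\end{equation}
First, let $\nu s\le\pi/2$. If $s\ge\pi/2$, both summands are non-negative. If
$s<\pi/2$, the sum is non-negative, because $\tan\nu s\le\nu\tan s$ and
$(2-a)\nu^2\le(2-a)a^2\le a$.

Now let $\nu s>\pi/2$. We divide \eqref{xdot} by $\sin s\cos\nu s<0$ and see
that $\dot x\le0$ iff
\begin{equation}\label{f}
\tau\le f(\nu,s):=\frac{1}{1-\nu^2}\left(1+\nu\,\frac{\tan\nu s}{\tan s}\right).
\end{equation}
This holds if $\tau\le\tau_*$. Conversely, if $\tau>\tau_*$, then
$\tau>f(\nu,s)$ for some $(\nu,s)$ as in \eqref{tau-star}. For such a pair we
have $\tan\nu s/\tan s>1$, and hence $\tau>1/(1-\nu)$. Thus $c=\nu/a$ lies in
$(0,1)$, and $\dot x>0$ at $(s,c)$.
\end{proof}

The second lemma describes the heat kernel at large times. Let
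$$
\kappa_1=(N+1)x,\qquad
\kappa_2=\frac{(N+1)(N+3)}{2(k+1)}\left(\rho-\frac{k+1}{N+1}\right).
$$

\begin{lemm}\label{large}
Let $\lambda=\min(N+\alpha k,2N+2)$. For $t\to\infty$, the function
$e^{\lambda t}(\vol(g_\tau)\,p_t(o,\cdot)-1)$ converges in $C^1$ to
$$
\kappa=\begin{cases}
\kappa_1&\text{if }\alpha k<N+2,\\
\kappa_1+\kappa_2&\text{if }\alpha k=N+2,\\
\kappa_2&\text{if }\alpha k>N+2.
\end{cases}
$$
\end{lemm}

\begin{proof}
By Section \ref{MP}, the function $p_t(o,\cdot)$ lies in the closure of the
space of polynomials in $(x,\rho)$. This space has a basis consisting of the
products $\rho^{(l-j)/2}H_j$, where $0\le j\le l$, $l-j$ is even, and $H_j$ is
the zonal harmonic polynomial of degree $j$ on $\K$. By \eqref{L1}, $-L$ is
triangular in this basis, with diagonal entries
$$
\lambda_{l,j}=l(l+N-1)+\alpha j(j+k-1).
$$
If $\alpha\ge0$, the smallest positive value can occur only for $(l,j)=(1,1)$
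or $(2,0)$. If $\alpha<0$, it occurs only for $(1,1)$, since
$\lambda_{l,j}\ge\lambda_{l,l}$ and $\lambda_{l,l}$ is strictly increasing in
$l$. The eigenfunctions for $\lambda_{1,1}=N+\alpha k$ and
$\lambda_{2,0}=2N+2$ are $x$ and $\rho-b$, where $b=(k+1)/(N+1)$. They are
orthogonal, and their mean squares on $\Sp^N$ are $1/(N+1)$ and
$2b(1-b)/(N+3)$. The assertion now follows from the eigenfunction expansion of
$p_t$.
\end{proof}

We proceed with the {\bf proof of Theorem \ref{main}}. Obviously, (i) implies
(ii).

Assume (iii). Then $p_t$ is geodesically decreasing for all $t>0$. For
$\tau\le1$ this is Proposition \ref{short-prop}, and for $\tau>1$ it follows
from Theorem \ref{long} and Lemma \ref{x-mono}. By homogeneity and the
semigroup law,
$$
2p_t(o,o)-2p_t(o,q)=\|p_{t/2}(o,\cdot)-p_{t/2}(q,\cdot)\|_{L^2}^2>0
\quad\text{for }q\ne o .
$$
Thus $s\mapsto p_t(o,\gamma(s))$ is not constant. Since the metric is
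real-analytic, so is this function. Hence it is strictly decreasing on a
minimizing segment, and (i) holds.

It remains to show that (ii) implies (iii). If $\tau>1$, then (ii) and Lemma
\ref{large} show that $x$ is non-increasing along all minimizing geodesics
from $o$. Lemmas \ref{cut} and \ref{x-mono} give $\tau\le\tau_*$.

Finally, suppose that (ii) holds and that $\tau<1/2$, i.e., $\alpha>1$. Let
$0<r<1$, and let $\gamma_c|_{[0,s]}$ be a minimizing geodesic which ends at a
point with $z=-r$. Then $c<1$. We claim that $s<\pi$ and that
\begin{equation}\label{switch}
s\ge\pi/2\ \Longrightarrow\ \alpha r\le1,\qquad
s\le\pi/2\ \Longrightarrow\ \alpha r\ge1 .
\end{equation}
If $c>0$, Lemma \ref{cut} shows that $s=s_0(c)<\pi$ and $\varphi+\chi=\pi$.
Hence $r\sin\varphi=r\sin\chi=c\sin s$, i.e.,
$$
\alpha r=\frac{\sinc s}{\sinc\varphi}.
$$
Here $s$ and $\varphi$ lie on opposite sides of $\pi/2$, and $\sinc$ decreases
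on $(0,\pi)$. This gives \eqref{switch}. Now let $c=0$. By the continuity of
the cut time and Lemma \ref{cut}, for each $s'\in(0,s)$ we have
$y(s',c')\ge0$ for all small $c'>0$. By \eqref{zc}, it follows that
$\sin s'+\alpha s'\cos s'\ge0$ on $[0,s]$. Hence $s<\pi$. Since $\cos s=-r$, we
obtain $s>\pi/2$ and $\alpha r\le\sinc s<1$. This proves the claim.

The function $\psi_t(z)=p_t(o,(z,\sqrt{1-|z|^2}))$ is smooth on the open unit
disc of $\C$ and even in $y$. We denote its derivative along the real axis by
$\psi_t'$. At the endpoint of the above geodesic, the derivative of
$p_t(o,\gamma_c(s))$ equals
$$
\psi_t'(-r)\,\dot x=\psi_t'(-r)\,\frac{(1-c^2)\sin s\cos s}{r}
$$
by \eqref{rho}. If $p_t$ is geodesically decreasing, \eqref{switch} therefore
implies that $\psi_t'(-r)\ge0$ for $r<1/\alpha$ and $\psi_t'(-r)\le0$ for
$r>1/\alpha$. Hence $\psi_t'(-1/\alpha)=0$. By (ii) and Lemma \ref{large}, the
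derivative of $x\mapsto\kappa(x,x^2)$ vanishes at $x=-1/\alpha$. But in the
three cases of that lemma, this derivative equals
$$
N+1,\qquad\frac{(N+1)(N+2-k)}{(k+1)(N+2)},\qquad
-\frac{(N+1)(N+3)}{(k+1)\alpha}.
$$
None of these numbers is zero. This contradiction shows that $\tau\ge1/2$.
\hfill$\square$

\section{Further consequences and open problems}\label{open}

\subsection{Other kernels and products}
Let $1/2\le\tau\le\tau_*$. The operators $(\sigma-\Delta)^{-1}$ for $\sigma>0$
and $\exp(-t(-\Delta)^\sigma)$ for $0<\sigma<1$ are integrals of the heat
semigroup against positive measures. Hence their kernels also decrease along
minimizing geodesics from the source.

The heat kernel of a Riemannian product is the product of the heat kernels of
the factors, and minimizing geodesics project to minimizing geodesics. Taking
products of $(\Sp^3,g_\tau)$ with round spheres or a circle, we obtain in
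every dimension $\ge3$ closed manifolds which are not locally symmetric and
whose heat kernels are geodesically decreasing at all times.

\subsection{Very long fibres}
The first part of the proof of Lemma \ref{x-mono} shows that $\dot x\le0$ for
$s\le\pi/2$ and every $\tau>1$. By Theorem \ref{long}, the heat kernel is
therefore non-increasing on the first half of every geodesic from $o$ to its
cut point, even if $\tau>\tau_*$.

\subsection{Remaining cases}
Spheres of even dimension carry no non-round homogeneous metrics \cite{Zi},
and our construction does not apply to them. We do not know whether the
theorem of Burchard and Mart\'inez extends to $\Sp^4,\Sp^6,\dots$. Among the
homogeneous metrics on spheres, Theorem \ref{main} leaves out only those
$Sp(n+1)$-invariant metrics on $\Sp^{4n+3}$, $n\ge0$, which are not homothetic
to Berger metrics (see \cite{Zi}). For these, the reduction to two variables
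is no longer available.

\section{Appendix}

We prove the bounds for $\tau_*$ which were used in Section \ref{intro}.

\begin{lemm}\label{bounds}
We have $6\le\tau_*<10$.
\end{lemm}

\begin{proof}
Let $f$ be as in \eqref{f}. The upper bound follows from
$$
f(3/4,5\pi/6)=\tfrac{16}{7}\big(1+\tfrac34\sqrt3\,(1+\sqrt2)\big)<10 .
$$
For the lower bound, let $(\nu,s)$ be as in \eqref{tau-star}, and put
$u=(1-\nu)/\nu$. We have $0<\pi-s<\pi-\nu s<\pi/2$, and $(\log\tan)'\ge2$ on
$(0,\pi/2)$. Hence
$$
\frac{\tan\nu s}{\tan s}\ge e^{2(1-\nu)s}\ge e^{\pi u}\ge e\pi u\ge8u .
$$
It follows that
$$
f(\nu,s)\ge\frac{(1+u)(1+9u)}{u(2+u)}=6+\frac{1-2u+3u^2}{u(2+u)}>6 ,
$$
and so $\tau_*\ge6$.
\end{proof}

\end{document}
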